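\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\P{\mathcal{P}}
\def\E{\mathbb{E}}

\title{Feedback in Dynamic Contests: A Short Proof of Irrelevance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the irrelevance theorem of Goel, Yan, and Zeidel: in a two-player, two-stage all-pay auction, every sequential equilibrium with pure stage 1 bids gives zero to both players and to the auctioneer, whatever the feedback policy. The proof does not solve for equilibrium strategies. It bounds the tails of the two total bids by a single family of deviations and integrates once, which shows that the square of the players' combined payoff is at most zero. The argument needs only Nash equilibrium, places no condition on the policy, and also covers rank feedback.
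\end{abstract}

\section{Introduction}

Competitors often spend resources over time and hear about each other's progress along the way. Rival laboratories announce preliminary findings, and campaigns report what they have spent so far. An organizer who controls such news may hope to use it to raise total spending. Goel, Yan, and Zeidel \cite{GYZ} show that this hope fails in a two-stage all-pay auction between two identical players. Under every feedback policy in a broad class, expected spending in any equilibrium with pure stage 1 bids equals the value of the prize.

In this paper, we prove their theorem by a direct calculation. The original proof first characterizes equilibrium outcomes through cheapest signal strategies and beliefs, and then reads off the payoffs. That characterization rests on a quoted result, the uniqueness of equilibrium in the all-pay auction with head starts. We use neither the characterization nor the quoted result.

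The idea is as follows. A player can always top up her stage 1 bid to a higher total without her opponent noticing. To deter this, the opponent must bid high sufficiently often, which puts a floor under expected spending. If the prize is worth $1$ and the players' payoffs add up to $s$, the floor turns out to be $(1-s/2)^2$. But expected spending is exactly $1-s$, so $s=0$.

The calculation also explains which assumptions matter. Beliefs play no role, and the feedback policy enters only through the fact that it reveals nothing about stage 2 bids. As a by-product, equality in the calculation identifies the equilibrium distribution of each total bid.

\subsection*{Literature review}

The static all-pay auction with complete information is solved by Hillman and Riley \cite{HR} and Baye, Kovenock, and de Vries \cite{BKV}. Konrad \cite{Konrad} and Siegel \cite{Siegel14} allow head starts, and theirs are the results quoted in \cite{GYZ}. One can shorten the proof in \cite{GYZ} by retaining only the payoffs of the head-start auction, but these still have to be derived. The standard route, developed in general form by Siegel \cite{Siegel09}, first controls ties at atoms and then examines best responses at the bottom and the top of the supports. Our proof has none of these steps. It does not even use that a player is indifferent among the bids she makes.

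Our technique comes from work on the price of anarchy. Syrgkanis and Tardos \cite{ST} bound welfare in all-pay auctions by considering a deviation to a uniformly random bid. Christodoulou, Sgouritsa, and Tang \cite{CST} bound expected payments by integrating the tail of a bid distribution that is constrained by deviations to fixed bids. Also close is Pavlov \cite{Pavlov}, who shows that with two bidders and no reserve price, all correlated equilibria of the static auction yield the Nash payoffs. We claim no novelty for integrating incentive constraints, or for the static case. Our contribution is to arrange the integral so that the stage 1 bids cancel and an exact payoff result follows.

For other two-stage contests, see Hirata \cite{Hirata} on all-pay auctions with unequal valuations, and Aoyagi \cite{Aoyagi} and Ederer \cite{Ederer} on feedback when performance is noisy.

Section 2 sets out the model, Section 3 proves the theorem and draws two consequences, and Section 4 closes the paper. The appendix proves the two consequences, neither of which is needed for the theorem.

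\section{Model}

The model is that of \cite{GYZ}.

\subsection{Two-stage all-pay auction}

A prize is worth $1$ to each of two players. Player $i\in\{1,2\}$ bids $b_{i1}\in[0,1]$ in stage 1 and $b_{i2}\in[0,1]$ in stage 2, with simultaneous moves within each stage. She pays her total bid $b_i=b_{i1}+b_{i2}$ whether or not she wins. The prize goes to the higher total, and a fair coin settles ties.

\subsection{Feedback policy}

A \textit{feedback policy} is a partition $\P$ of $[0,1]$. Between the stages, both players observe the cells $\P(b_{11})$ and $\P(b_{21})$ that contain the stage 1 bids. Assumption 1 of \cite{GYZ} asks that every cell contain its infimum. We allow any partition.

\subsection{Equilibrium}

A strategy for player $i$ consists of a distribution for $b_{i1}$ and, for each value of $b_{i1}$ and each signal about her opponent, a distribution for $b_{i2}$. A profile is \textit{stage 1 pure} if $b_{11}$ and $b_{21}$ are deterministic. Stage 2 bids may still be random.

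In \cite{GYZ}, a \textit{pure-strategy sequential equilibrium} means a sequential equilibrium whose profile is stage 1 pure. Since sequential rationality applies in particular at the start of the game, such a profile is a Nash equilibrium. This is the only property we use.

\subsection{Total equilibrium bids}

Given a profile, the players' expected payoffs and the auctioneer's expected profit are
\[
u_i=\Pr[b_i>b_{-i}]+\tfrac12\Pr[b_i=b_{-i}]-\E[b_i]
\qquad\text{and}\qquad
\pi=\E[b_1+b_2]-1.
\]
The prize is always awarded, so
\begin{equation}\label{eq:account}
\E[b_1+b_2]=1-(u_1+u_2).
\end{equation}

\section{Theoretical Results}

We first prove the irrelevance theorem, and then note what the same calculation says about equilibrium bids and about rank feedback.

\subsection{Irrelevance result}

With a single round of bidding, competition leaves nothing to either player \cite{HR,BKV}. The following statement says that a second round changes none of the payoffs. It contains Theorem 1 of \cite{GYZ}.

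\begin{theorem}\label{thm:main}
Under any feedback policy, every stage 1 pure Nash equilibrium, and hence every pure-strategy sequential equilibrium, satisfies
\[
u_1=u_2=\pi=0.
\]
\end{theorem}

\begin{proof}
Bidding zero in both stages is always possible, so $u_1,u_2\ge0$. Put $s=u_1+u_2$ and $c=1-s/2$, and label the players so that $a:=b_{11}\ge b_{21}$. By \eqref{eq:account}, $a\le 1-s\le c\le 1$.

For any $x\in[a,1]$, player $i$ can keep her stage 1 bid and top it up to a total of $x$ in stage 2. This does not affect her opponent's bidding, and so earns at least $\Pr[b_{-i}<x]-x$. As it cannot earn more than $u_i$,
\begin{equation}\label{eq:tail}
\Pr[b_{-i}\ge x]\ \ge\ 1-u_i-x \qquad\text{for } x\in[a,1],\ i\in\{1,2\}.
\end{equation}

Let $H(x)=\Pr[b_1\ge x]+\Pr[b_2\ge x]$. For $x\in[a,c]$, adding the two inequalities in \eqref{eq:tail} gives $H(x)\ge 2(c-x)$. For $x\in[0,a]$, we have $b_1\ge x$ surely, and \eqref{eq:tail} at $a$ gives
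\[
H(x)\ \ge\ 1+\Pr[b_2\ge a]\ \ge\ 2-u_1-a\ \ge\ 2c-a.
\]
The mean of a nonnegative random variable is the integral of its tail, so
\[
1-s=\E[b_1+b_2]\ \ge\ \int_0^c H(x)\,dx\ \ge\ a(2c-a)+(c-a)^2=c^2=1-s+\frac{s^2}{4}.
\]
Hence $s=0$. Therefore $u_1=u_2=0$, and $\pi=0$ by \eqref{eq:account}.
\end{proof}

\subsection{Equilibrium characterization}

Once we know that $s=0$, the integral in the proof leaves no slack, so each bound on the tails must be attained. This recovers the on-path bidding found in Proposition 2 of \cite{GYZ}, now as a consequence of the theorem and for all stage 1 pure Nash equilibria.

\begin{proposition}\label{prop:char}
Take a stage 1 pure Nash equilibrium under a feedback policy $\P$, labeled so that $a=b_{11}\ge b_{21}$. Then:
\begin{enumerate}
\item $b_{21}=0$, and each total $b_i$ equals $b_{i1}$ with probability $a$ and is otherwise uniform on $(a,1]$.
\item $a$ is the smallest element of $\P(a)$.
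\end{enumerate}
\end{proposition}

\subsection{Rank feedback}

Under \textit{rank feedback}, the players learn only who leads after stage 1, with a coin flip naming the leader after a tie. This policy is not a partition, and the coin may correlate the stage 2 bids. Neither point affects the proof of Theorem \ref{thm:main}, which never uses independence of $b_1$ and $b_2$. We thus also obtain the necessity part of Proposition 3 of \cite{GYZ}.

\begin{proposition}\label{prop:rank}
Under rank feedback, every stage 1 pure Nash equilibrium has $u_1=u_2=\pi=0$. Both stage 1 bids are zero, and each total bid is uniform on $[0,1]$.
\end{proposition}

\section{Conclusion}

The irrelevance of feedback follows from two options that no policy can take away: a player can stay out, and she can top up her bid unobserved. One integration turns these options into zero payoffs, without solving any continuation game.

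Like the theorem it reproves, our result describes equilibria with pure stage 1 bids and does not assert that they exist. Existence is treated in Propositions 1 and 3 of \cite{GYZ}. A natural next question is what the same integral yields when costs are convex or bids are confined to a grid, as they are in the laboratory.

\begin{thebibliography}{99}

\bibitem{Aoyagi} Aoyagi, M. (2010): ``Information feedback in a dynamic tournament,'' \textit{Games and Economic Behavior}, 70, 242--260.

\bibitem{BKV} Baye, M. R., D. Kovenock, and C. G. de Vries (1996): ``The all-pay auction with complete information,'' \textit{Economic Theory}, 8, 291--305.

\bibitem{CST} Christodoulou, G., A. Sgouritsa, and B. Tang (2015): ``On the efficiency of all-pay mechanisms,'' arXiv:1508.01130.

\bibitem{Ederer} Ederer, F. (2010): ``Feedback and motivation in dynamic tournaments,'' \textit{Journal of Economics \& Management Strategy}, 19, 733--769.

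\bibitem{GYZ} Goel, S., Y. Yan, and J. Zeidel (2025): ``Feedback in dynamic contests: Theory and experiment,'' arXiv:2510.23178.

\bibitem{HR} Hillman, A. L., and J. G. Riley (1989): ``Politically contestable rents and transfers,'' \textit{Economics and Politics}, 1, 17--39.

\bibitem{Hirata} Hirata, D. (2014): ``A model of a two-stage all-pay auction,'' \textit{Mathematical Social Sciences}, 68, 5--13.

\bibitem{Konrad} Konrad, K. A. (2002): ``Investment in the absence of property rights; the role of incumbency advantages,'' \textit{European Economic Review}, 46, 1521--1537.

\bibitem{Pavlov} Pavlov, G. (2023): ``Correlated equilibria and communication equilibria in all-pay auctions,'' \textit{Review of Economic Design}, doi:10.1007/s10058-023-00333-x.

\bibitem{Siegel09} Siegel, R. (2009): ``All-pay contests,'' \textit{Econometrica}, 77, 71--92.

\bibitem{Siegel14} Siegel, R. (2014): ``Asymmetric contests with head starts and nonmonotonic costs,'' \textit{American Economic Journal: Microeconomics}, 6(3), 59--105.

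\bibitem{ST} Syrgkanis, V., and \'E. Tardos (2013): ``Composable and efficient mechanisms,'' in \textit{Proceedings of the 45th ACM Symposium on Theory of Computing}, 211--220.

\end{thebibliography}

\appendix

\section{Proofs for Section 3 (Theoretical Results)}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Since $u_1=u_2=0$, inequality \eqref{eq:tail} and $b_1\ge a$ give the following lower bounds on the tails:
\[
\begin{array}{c|ccc}
 & 0<x\le a & a<x\le 1 & x>1\\ \hline
\Pr[b_1\ge x] & 1 & 1-x & 0\\
\Pr[b_2\ge x] & 1-a & 1-x & 0
\end{array}
\]
The integrals of these bounds add up to $a(2-a)+(1-a)^2=1=\E[b_1+b_2]$. So the bounds are attained almost everywhere, and by left-continuity at every $x>0$. Thus $b_1=a$ with probability $a$, $b_2=0$ with probability $a$, and each total is otherwise uniform on $(a,1]$. If $a>0$, then $b_2=0$ occurs with positive probability, which forces $b_{21}=0$. If $a=0$, then $b_{21}=0$ by our labeling. This proves part 1.

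For part 2, suppose $\P(a)$ contains some $a'<a$. Let player 1 bid $a'$ in stage 1 and top up to a total $y\in(a',a)$. Player 2 sees the same signal as before, so $b_2=0$ still has probability $a$. The deviation earns $a-y>0=u_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
A player who keeps her stage 1 bid and tops up to $x$, whatever her rank, leaves the distribution of her opponent's total unchanged. So \eqref{eq:tail} holds, and the proofs of Theorem \ref{thm:main} and of part 1 of Proposition \ref{prop:char} apply word for word. It remains to show that $a=0$. If $a>0$, let player 1 bid $a/2$ in stage 1 and zero in stage 2. Because $b_{21}=0$, she still leads, and player 2 bids as before. She wins with probability $a$ and earns $a/2>0=u_1$, a contradiction.
\end{proof}

\end{document}
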